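\documentclass[aps,prb,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}

\title{Non-invertible symmetries from transition probabilities alone:\\ a Wigner theorem for operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the transformations of quantum states that preserve transition probabilities, without assuming that they are linear, that they are surjective, or that they keep pure states pure. The observables may form any von Neumann algebra, so superselection rules, infinite lattices and local algebras of field theory are included. If no superselection sector has dimension one or two, every such transformation comes from a {\it Jordan embedding} of the observables and a {\it positive left inverse} of that embedding. Sectors of dimension one or two admit nonlinear solutions, which we also classify. Transition probabilities then assign a dimension $d$ to each transformation of the first kind. Either the transformation is invertible or $d\geq\sqrt2$, and Kramers--Wannier duality attains this bound. On factors of type II or III, the only values below 2 are $2\cos(\pi/n)$. On a factor of type III, the theorem combines with known sector theory to derive unitary fusion rules from probability conservation.
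\end{abstract}

\maketitle

\section{Introduction}

A symmetry is a change in a physical system that leaves the relations among its states intact. In quantum theory the basic relation is the probability that one state passes a test for another. Wigner's theorem \cite{Wigner,Geher} says that this relation fixes the mathematical form of a symmetry: {\it a map of rays that preserves transition probabilities is induced by a linear or an antilinear isometry}. Much of the force of the theorem lies in what it does not assume. The map is arbitrary, and linearity is a conclusion.

Many lattice models and field theories have symmetries with no inverse, Kramers--Wannier duality being the best known example \cite{Cobanera,SSS}. Their relation to Wigner's theorem has been approached from three directions. Ortiz, Giridhar, Vojta, Nevidomskyy and Nussinov \cite{Ortiz} start from a linear or antilinear operator on an enlarged Hilbert space. They conclude that it preserves probabilities when it has the form $\mathcal U\tilde P$, with $\mathcal U$ (anti)unitary and $\tilde P\geq0$ acting as the identity on physical states. Bartsch, Gai and Sch\"afer-Nameki \cite{BGS} start from a unitary fusion category and construct isometries into sums of twisted sectors. Okada and Tachikawa \cite{OT} describe the action on local operators by completely positive maps, and Seifnashri and Shao \cite{SS} use a class of such maps to define lattice symmetries. In each case a linear structure is supplied at the outset.

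The mathematical results closest to our question assume either bijectivity or linearity. Moln\'ar \cite{Molnar}, and Moln\'ar and Timmermann \cite{MT}, classified the fidelity-preserving {\it bijections} of density operators, and Looi \cite{Looi} recently analyzed the stability of that classification. Leung, Ng and Wong \cite{LNW} studied bijections between the state spaces of von Neumann algebras. For Uhlmann's transition probability they showed that the algebras are Jordan isomorphic, and for two other notions they also found the form of the map. Non-surjective isometries of the trace norm are understood when they are {\it linear}, through the work of Busch \cite{Busch} on Hilbert spaces and of Kirchberg and Sherman on von Neumann algebras (see Ref.~\cite{Sherman}).

A Wigner theorem for non-invertible symmetries should use neither assumption. The purpose of this paper is to prove such a theorem. It contains the action on physical states found in Ref.~\cite{Ortiz} as a special case. It also allows us to argue in the direction opposite to Ref.~\cite{BGS}, from probability conservation to quantum dimensions and fusion rules.

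\section{When Pure States Are Not Enough}
\label{sec:example}

A familiar model shows what the theorem has to cover. Take the critical transverse-field Ising chain on the half line,
\begin{equation}
H=-\sum_{j\geq1}\left(\sigma^x_j+\sigma^z_j\sigma^z_{j+1}\right).
\end{equation}
Let $\cA$ be the $C^*$-algebra generated by the Pauli matrices, and let $\eta$ be the spin-flip automorphism, which fixes every $\sigma^x_j$ and reverses every $\sigma^z_j$. The Kramers--Wannier substitution \cite{FS,Cobanera}
\begin{equation}
\label{KW}
J(\sigma^x_j)=\sigma^z_j\sigma^z_{j+1},\qquad J(\sigma^z_j)=\sigma^x_1\cdots\sigma^x_j
\end{equation}
respects the Pauli relations, so it defines an injective homomorphism of $\cA$ into itself. It carries the terms of $H-\sigma^z_1$ onto those of $H$, and thus preserves the Hamiltonian up to a boundary field. Its range consists of the $\eta$-even operators. Hence $J$ has no inverse, but it does have the positive left inverse
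\begin{equation}
\label{KWL}
L=J^{-1}\circ\tfrac12(\id+\eta).
\end{equation}
A state $\varphi$, viewed as an assignment of expectation values, transforms into $\Phi(\varphi)=\varphi\circ L$.

What does $\Phi$ do to simple states? Write $\omega$ for a product state, with $\uparrow,\downarrow$ and $\pm$ labeling the eigenstates of $\sigma^z$ and $\sigma^x$. Then
\begin{equation}
\Phi(\omega_{\uparrow\uparrow\uparrow\cdots})=\omega_{+++\cdots},\qquad
\Phi(\omega_{\downarrow\downarrow\downarrow\cdots})=\omega_{-++\cdots},\qquad
\Phi(\omega_{+++\cdots})=\tfrac12\omega_{\uparrow\uparrow\uparrow\cdots}+\tfrac12\omega_{\downarrow\downarrow\downarrow\cdots}.
\end{equation}
The paramagnet becomes a mixture, so $\Phi$ is not a map of rays. Every output is $\eta$-invariant, so $\Phi$ is not invertible. Nevertheless, as we shall see, $\Phi$ preserves the transition probability between any two states of the chain, and no spin has been added to achieve this. We therefore need a framework that admits mixed outputs and infinite systems.

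\section{Wigner Theorem for Arbitrary Maps of States}
\label{sec:theorem}

Informally, our result says that the example is typical: {\it a transformation that preserves transition probabilities embeds the old observables among the new ones, and acts on states through a positive left inverse of this embedding.}

\head{Preliminaries:}

Let $\cM\subseteq B(\cH)$ be a von Neumann algebra of observables, with commutant $\cM'$. A vector $\xi\in\cH$ defines the functional $\omega_\xi(x)=\langle\xi|x\xi\rangle$ on $\cM$. The input states are
\begin{equation}
\cS=\{\omega_\xi:\ \xi\in\cH,\ \|\xi\|=1\}.
\end{equation}
If $\cM=B(\cH)$, these are Wigner's rays. If $\cM$ acts in its standard representation, $\cS$ is the set $S(\cM)$ of all normal states, pure or mixed. The outputs are arbitrary normal states of a second von Neumann algebra $\cN$. This algebra may describe an enlarged system, or it may equal $\cM$. We write $s(\varphi)$ for the support projection of $\varphi$ and set
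\begin{equation}
(x\cdot\varphi)(y)=\varphi(x^\dagger yx),\qquad\text{so that}\qquad x\cdot\omega_\xi=\omega_{x\xi}.
\end{equation}
Textbook facts on von Neumann algebras are taken from Ref.~\cite{KR}.

The transition probability \cite{Uhlmann,Alberti} is $P=F^2$, where
\begin{equation}
\label{F}
F(\omega_\xi,\omega_\zeta)=\max\left\{|\langle\xi|c\,\zeta\rangle|:\ c\in\cM',\ \|c\|\leq1\right\}.
\end{equation}
It depends only on the two functionals, and not on the vectors or the representation. For rays it is $|\langle\xi|\zeta\rangle|^2$, and for density matrices it is $\|\sqrt\rho\sqrt{\rho'}\|_1^2$. We need four known properties, which hold for all normal positive functionals (see Appendix~\ref{app:F}).
\begin{itemize}
\item[(F1)] $F(\varphi,\psi)=0$ if and only if $s(\varphi)s(\psi)=0$. If $q$ is a projection with $s(\psi)\leq q$, then $F(\varphi,\psi)^2\leq\varphi(q)\psi(1)$.
\item[(F2)] $F(\varphi,a\cdot\varphi)=\varphi(a)$ for $a\geq0$.
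\item[(F3)] $2F(\varphi,\psi)=\inf_b\,[\varphi(b)+\psi(b^{-1})]$, where $b$ runs over the positive invertible elements. If $b$ attains the infimum, then $\psi=b\cdot\varphi$.
\item[(F4)] The Bures distance $\beta=[\varphi(1)+\psi(1)-2F(\varphi,\psi)]^{1/2}$ is a metric, and $\beta^2\leq\|\varphi-\psi\|\leq[\varphi(1)^{1/2}+\psi(1)^{1/2}]\,\beta$.
\end{itemize}

A map $\Phi:\cS\to S(\cN)$ {\it preserves transition probabilities} if
\begin{equation}
\label{preserve}
P\big(\Phi(\varphi),\Phi(\psi)\big)=P(\varphi,\psi)\qquad\text{for all }\varphi,\psi\in\cS .
\end{equation}
We denote by $e\in\cN$ the smallest projection that dominates the supports of all outputs $\Phi(\varphi)$.

A {\it Jordan embedding} is an injective normal linear map $J:\cM\to\cN$ with $J(x^\dagger)=J(x)^\dagger$ and $J(x^2)=J(x)^2$. It need not be unital. By a theorem of St{\o}rmer \cite{Stormer}, the von Neumann algebra generated by $J(\cM)$ has a central projection $f$ such that $fJ$ preserves the order of products and $(1-f)J$ reverses it. These two parts generalize Wigner's unitary and antiunitary cases.

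Finally, we call $\cM\subseteq B(\cH)$ {\it regular} if it has no direct summand of type I$_1$ or I$_2$, or if $\cM=B(\cH)$ with $\dim\cH\geq2$. A summand of type I$_n$ consists of the $n\times n$ matrices over an abelian algebra, so the first condition excludes superselection sectors of dimension one and two. Any system with a qutrit or two qubits as a subsystem is regular.

\head{Theorem:}

Let $\cM$ be regular, let $\cN$ be any von Neumann algebra, and let $\Phi:\cS\to S(\cN)$ be any map. Then $\Phi$ preserves transition probabilities if and only if there are a Jordan embedding $J:\cM\to\cN$ and a normal, unital, positive linear map $L:\cN\to\cM$ such that
\begin{equation}
\label{main}
\Phi(\varphi)=\varphi\circ L,\qquad L\circ J=\id_{\cM}.
\end{equation}
The map $L$ is unique. The embedding can be chosen with $J(1)=e$, and is then unique too.

\head{Comment:}

The theorem involves no Hamiltonian and no restriction on dimension. Its ``if'' part is a standard consequence of (F3), and the new content is the converse. The proof of the converse uses less than Eq.~\eqref{preserve}: it is enough that $P$ never decreases and that orthogonal states stay orthogonal. Regularity cannot be omitted. Appendix~\ref{app:exceptions} exhibits nonlinear solutions for the excluded summands and classifies them.

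\head{Proof:}

We treat the two implications in turn.

\medskip\noindent
1. Assume Eq.~\eqref{main}. A unital positive map $T$ obeys Choi's inequality $T(b^{-1})\geq T(b)^{-1}$ for positive invertible $b$ \cite{Choi}. By (F3), therefore, $F(\varphi\circ T,\psi\circ T)\geq F(\varphi,\psi)$. Fix a normal state $\chi$ of $\cM$ and put $\tilde J(x)=J(x)+\chi(x)[1-J(1)]$. This map is unital and positive, and $L\circ\tilde J=\id$. Applying the inequality first to $L$ and then to $\tilde J$ gives
\begin{equation}
F(\varphi,\psi)\leq F(\varphi\circ L,\psi\circ L)\leq F(\varphi\circ L\circ\tilde J,\psi\circ L\circ\tilde J)=F(\varphi,\psi).
\end{equation}

\medskip\noindent
2. Assume Eq.~\eqref{preserve}, and abbreviate $\Phi(\varphi)$ to $\Phi\varphi$. Extend $\Phi$ to all vector functionals by $\Phi(t\varphi)=t\,\Phi\varphi$ for $t\geq0$. The extension preserves $F$ and the value at $1$. Since $\beta(\omega_\xi,\omega_\zeta)\leq\|\xi-\zeta\|$, property (F4) yields
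\begin{equation}
\label{cont}
\|\Phi\omega_\xi-\Phi\omega_\zeta\|\leq(\|\xi\|+\|\zeta\|)\,\|\xi-\zeta\|.
\end{equation}
We may replace $\cN$ by $e\cN e$. This does not change $F$ between outputs, and a map $L$ found on $e\cN e$ extends to $\cN$ by $y\mapsto L(eye)$. So let $e=1$. Then
\begin{equation}
\label{sep}
y\geq0\ \text{ and }\ \Phi\varphi(y)=0\ \text{ for all }\varphi\quad\Longrightarrow\quad y=0 .
\end{equation}
We represent $\cN$ on a Hilbert space $\cK$ in which every normal positive functional is given by a vector.

\step{Step 1: Transporting measurements.}
For a projection $p\in\cM$, let $J(p)$ be the supremum of the projections $s(\Phi\psi)$ over all $\psi$ with $s(\psi)\leq p$. (Supports are transported in a similar way for bijections in Ref.~\cite{LNW}.) The assignment is monotone, $J(1)=1$, and by (F1) orthogonal projections have orthogonal images. Apply (F2) and (F1) with $\psi=p\cdot\varphi$:
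\begin{equation}
\varphi(p)^2=F(\varphi,\psi)^2=F(\Phi\varphi,\Phi\psi)^2\leq\Phi\varphi\big(J(p)\big)\,\varphi(p).
\end{equation}
Thus $\Phi\varphi(J(p))\geq\varphi(p)$, and likewise for $1-p$. Because $J(p)+J(1-p)\leq1$, both inequalities are equalities.

For an orthogonal family $\{p_i\}$, the operator $J(\sum_ip_i)-\sum_iJ(p_i)$ is positive and has zero expectation in every output. It vanishes by Eq.~\eqref{sep}. Hence $J$ carries the spectral measure $p_a$ of a Hermitian $a\in\cM$ to a spectral measure, and we may define $J(a)=\int t\,J(p_a(dt))$. For every real continuous function $g$ on the spectrum of $a$,
\begin{equation}
\label{stat}
J\big(g(a)\big)=g\big(J(a)\big),\qquad \Phi\varphi\big(J(a)\big)=\varphi(a).
\end{equation}
We do not yet know that $J$ is additive on noncommuting observables.

\step{Step 2: Transporting positive filters.}
Let $a\in\cM$ be positive and invertible, and put $\psi=a\cdot\varphi$ and $b=J(a)$. By Eq.~\eqref{stat} and (F2),
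\begin{equation}
\Phi\varphi(b)=\varphi(a),\qquad \Phi\psi(b^{-1})=\psi(a^{-1})=\varphi(a),\qquad F(\Phi\varphi,\Phi\psi)=\varphi(a).
\end{equation}
So $b$ attains the infimum in (F3) for the pair $\Phi\varphi,\Phi\psi$. It follows that
\begin{equation}
\label{filter}
\Phi(a\cdot\varphi)=J(a)\cdot\Phi\varphi .
\end{equation}

\step{Step 3: Linearity of $J$.}
Let $x,y\in\cM$ be Hermitian. Put $a=1+tx$ in Eq.~\eqref{filter}, with $t$ small and real, and evaluate both sides on $J(y)$. Equation~\eqref{stat} gives
\begin{equation}
\varphi\big((1+tx)\,y\,(1+tx)\big)=\Phi\varphi\big([1+tJ(x)]\,J(y)\,[1+tJ(x)]\big).
\end{equation}
The terms linear in $t$ show that anticommutators keep their expectation values:
\begin{equation}
\label{anti}
\Phi\varphi\big(\{J(x),J(y)\}\big)=\varphi\big(\{x,y\}\big).
\end{equation}
Now set $\Delta=J(x+y)-J(x)-J(y)$, expand $\Delta^2=\frac12\{\Delta,\Delta\}$, and apply Eq.~\eqref{anti} to each term. The result is $\Phi\varphi(\Delta^2)=\varphi([(x+y)-x-y]^2)=0$, so $\Delta=0$ by Eq.~\eqref{sep}.

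By Eq.~\eqref{stat}, $J$ is also real homogeneous, preserves squares and is injective. It is normal: if $a_i$ increases to $a$, then $J(a)-\sup_iJ(a_i)$ vanishes by Eq.~\eqref{sep}. Its complex-linear extension is therefore a Jordan embedding.

\step{Step 4: Transporting all operators.}
With St{\o}rmer's projection $f$, define
\begin{equation}
\label{theta}
\theta(x)=fJ(x)+(1-f)J(x^\dagger).
\end{equation}
This map is real linear and multiplicative, preserves adjoints, and agrees with $J$ on Hermitian elements. If $\Xi\in\cK$ represents $\Phi\omega_\xi$, then
\begin{equation}
\label{iso}
\|\theta(x)\Xi\|^2=\Phi\omega_\xi\big(J(x^\dagger x)\big)=\|x\xi\|^2 .
\end{equation}
Let $G$ be the set of $x\in\cM$ such that
\begin{equation}
\label{cov}
\Phi(x\cdot\varphi)=\theta(x)\cdot\Phi\varphi\qquad\text{for all }\varphi .
\end{equation}
The set $G$ is closed under products. By Eqs.~\eqref{cont} and \eqref{iso}, it is closed in the strong operator topology. By Eq.~\eqref{filter}, it then contains all positive operators. Appendix~\ref{app:G} proves that $G=\cM$ when $\cM$ is regular. The idea is that products of noncommuting positive operators generate unitary rotations. This is the only place where regularity is used.

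\step{Step 5: Linearity of $\Phi$.}
Fix $\xi$, and let $e_\xi\in\cM'$ be the projection onto $\cH_\xi=\overline{\cM\xi}$. By Eq.~\eqref{iso}, the rule $x\xi\mapsto\theta(x)\Xi$ extends to a real-linear isometry $V:\cH_\xi\to\cK$. By Eqs.~\eqref{cov} and \eqref{cont}, $\Phi\omega_\zeta=\omega_{V\zeta}$ for every $\zeta\in\cH_\xi$.

For Hermitian $y\in\cN$, the function $\zeta\mapsto\Phi\omega_\zeta(y)=\langle V\zeta|yV\zeta\rangle$ is thus a bounded real quadratic form on $\cH_\xi$. It equals $\mathrm{Re}\langle\zeta|A_\xi\zeta\rangle$ for a unique real-linear operator $A_\xi$ that is symmetric with respect to $\mathrm{Re}\langle\cdot|\cdot\rangle$, and $\|A_\xi\|\leq\|y\|$. The unitaries of $e_\xi\cM'e_\xi$ do not change $\omega_\zeta$, so they commute with $A_\xi$. Multiplication by $i$ is one of them. Hence $A_\xi$ is complex linear and Hermitian, and it belongs to $(e_\xi\cM'e_\xi)'=\cM e_\xi$.

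If $\cH$ has a cyclic vector $\xi$, set $L(y)=A_\xi$. In general, choose a maximal family of nonzero vectors $\xi_i$ for which the central supports $z_i$ of the $e_{\xi_i}$ are orthogonal. Then $\sum_iz_i=1$, and restriction is an isomorphism from $\cM z_i$ onto $\cM e_{\xi_i}$. So there is a unique $L(y)\in\cM$ that restricts to $A_{\xi_i}$ for every $i$.

Let $\xi$ be arbitrary. By comparison of projections, $e_\xi$ is an orthogonal sum of projections $r\in\cM'$, each equivalent in $\cM'$ to a subprojection of some $e_{\xi_i}$. Every vector of $r\cH$ defines the same functional as a vector of $\cH_{\xi_i}$. Therefore $L(y)$ and $A_\xi$ have the same expectation values on $r\cH$. Both commute with each $r$, so they agree on $\cH_\xi$. We conclude that
\begin{equation}
\label{Ldef}
\varphi\big(L(y)\big)=\Phi\varphi(y)\qquad\text{for all }\varphi\in\cS .
\end{equation}
An operator is determined by its expectation values, so $L$ extends to a linear map that is unital, positive and normal. Equation~\eqref{stat} gives $L\circ J=\id$.

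\step{Uniqueness.}
We return to the original $\cN$. Equation~\eqref{Ldef} fixes $L$. Suppose that $J'$ also satisfies Eq.~\eqref{main}, with $J'(1)=e$. If $\psi(p)=1$, then $\Phi\psi(J'(p))=1$, so $J'(p)\geq J(p)$. The same holds for $1-p$, and both pairs of images sum to $e$. Hence $J'=J$ on projections, and so everywhere. $\blacksquare$

\medskip
Steps 1--3 do not need regularity, and they already settle the invertible case for all algebras. If $\Phi:S(\cM)\to S(\cN)$ is a bijection that preserves $P$, its inverse is $\nu\mapsto\nu\circ J$ by Eq.~\eqref{stat}. The predual of $J$ is then bijective, so $J$ is a Jordan isomorphism. This adds Uhlmann's transition probability to the two for which Ref.~\cite{LNW} obtained that conclusion.

In the corollaries, $\cM$ is regular, $\Phi$ preserves transition probabilities, and $J(1)=e$. We begin with Wigner's own setting.

\head{Corollary 1:}
If $\cM=B(\cH)$ and $\cN=B(\tilde\cH)$, then $\Phi$ sends the ray of a unit vector $\xi$ to the density matrix
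\begin{equation}
\label{rays}
\sum_kw_k\,|V_k\xi\rangle\langle V_k\xi| .
\end{equation}
Here the $w_k>0$ are fixed weights with sum one, and the $V_k:\cH\to\tilde\cH$ are isometries with mutually orthogonal ranges, each of them linear or antilinear.

\head{Proof:}
Normal representations of $B(\cH)$ are multiples of the defining one. Hence $e\tilde\cH\cong(\cH\otimes\mathcal E_+)\oplus(\overline{\cH}\otimes\mathcal E_-)$ with $\theta(x)=(x\otimes1)\oplus(\bar x\otimes1)$, where the bar denotes complex conjugation. Fix a unit vector $\xi_0$. Its image is supported under $J(|\xi_0\rangle\langle\xi_0|)$, so it is described by a density matrix $\tau$ on $\mathcal E_+\oplus\mathcal E_-$. Equation~\eqref{cov} with $x=i$ shows that $\tau$ commutes with $i\oplus(-i)$, so $\tau=\tau_+\oplus\tau_-$. Equation~\eqref{cov} with $x\xi_0=\xi$ then gives the output $(|\xi\rangle\langle\xi|\otimes\tau_+)\oplus(|\bar\xi\rangle\langle\bar\xi|\otimes\tau_-)$. Diagonalizing $\tau_\pm$ yields Eq.~\eqref{rays}. $\blacksquare$

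\medskip
Equation~\eqref{rays} is the form that Busch \cite{Busch} found for linear maps. If even one output is pure, the sum has a single term. That term is the action of $\mathcal U\tilde P$ on physical states in Ref.~\cite{Ortiz}, obtained here without postulating an operator. In infinite dimensions the isometry cannot always be factored in that way on the given space. For the unilateral shift $S$ on $\tilde\cH=\cH=\ell^2$, the equation $S=\mathcal U\tilde P$ would force $\tilde P=1$ and make $S$ surjective.

From now on we use Eq.~\eqref{main} to extend $\Phi$ to all of $S(\cM)$. How far is $\Phi$ from being invertible? A natural measure is how well its outputs imitate the least accessible target state:
\begin{equation}
\label{kappa}
\kappa(\Phi)=\inf_{\nu\in S(\cN)}\ \sup_{\varphi\in S(\cM)}P\big(\nu,\Phi(\varphi)\big),\qquad d(\Phi)=\kappa(\Phi)^{-1/2}.
\end{equation}
This definition refers to transition probabilities only.

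\head{Corollary 2:}
\begin{itemize}
\item[(a)] $\kappa$ is the largest $\lambda\geq0$ such that $J(L(y))\geq\lambda y$ for all positive $y\in\cN$.
\item[(b)] Either $\Phi$ is bijective and $d=1$, or $d\geq\sqrt2$.
\item[(c)] If $\cM$ and $\cN$ are factors of type II or III with separable preduals, then
\begin{equation}
\label{quant}
d\in\{2\cos(\pi/n):\ n=3,4,5,\dots\}\cup[2,\infty].
\end{equation}
If moreover $d<2$, then $J$ is multiplicative or antimultiplicative.
\end{itemize}

\head{Proof:}
We use Eq.~\eqref{cov} in the equivalent form
\begin{equation}
\label{module}
L\big(\theta(x)^\dagger y\,\theta(x)\big)=x^\dagger L(y)\,x .
\end{equation}

(a) Let $q\in\cN$ be a nonzero projection. Choosing $\nu$ with $s(\nu)\leq q$ and using (F1), we find $\kappa\leq\|L(q)\|$. A nonzero positive $y$ dominates $(\|y\|-\epsilon)q$ for a nonzero spectral projection $q$, so
\begin{equation}
\label{norm}
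\|L(y)\|\geq\kappa\|y\|\qquad\text{for all }y\geq0 .
\end{equation}
Suppose $\kappa>0$. Then $e=1$, because $L(1-e)=0$. Put $a=[L(y)+\epsilon]^{-1/2}$ and apply Eq.~\eqref{norm} to $J(a)yJ(a)$. By Eq.~\eqref{module}, the left side is at most one. Hence $\kappa y\leq J(a)^{-2}=J(L(y))+\epsilon$, and $\lambda=\kappa$ is admissible.

Conversely, let $\lambda>0$ be admissible. Again $e=1$. For any $\nu$, the state $\varphi=\nu\circ J$ obeys $\Phi\varphi\geq\lambda\nu$. By (F3), $F$ increases with each argument, so $P(\nu,\Phi\varphi)\geq F(\nu,\lambda\nu)^2=\lambda$. Thus $\kappa\geq\lambda$.

(b) If $L$ is injective, then $J\circ L=\id$ and $\Phi$ is bijective. Otherwise there is a Hermitian $y$ with $L(y)=0$ and $\|y\|=1$. After a change of sign if necessary, $\|1+y\|=2$. Equation~\eqref{norm} applied to $1+y$ gives $\kappa\leq1/2$.

(c) We may assume $\kappa>1/4$, so $e=1$. Suppose that $f\neq0,1$. Equation~\eqref{module} with $x=i$ shows that $L$ vanishes on $f\cN(1-f)$ and on its adjoint. With $x$ unitary and $y=f$, it shows that $L(f)$ is central, hence a scalar $t$. With $x$ a projection, it gives
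\begin{equation}
L\big(fJ(p)\big)=tp,\qquad L\big((1-f)J(1-p)\big)=(1-t)(1-p).
\end{equation}
Take $p\neq0,1$. The two projections inside $L$ are nonzero, because a nonzero normal (anti)homomorphism of a factor is injective. Since $\cN$ is a factor, it contains a partial isometry $v\neq0$ with $v^\dagger v\leq fJ(p)$ and $vv^\dagger\leq(1-f)J(1-p)$. Then
\begin{equation}
q=(1-t)\,v^\dagger v+t\,vv^\dagger+\sqrt{t(1-t)}\,(v+v^\dagger)
\end{equation}
is a nonzero projection with $L(q)\leq t(1-t)\leq1/4$. This contradicts Eq.~\eqref{norm}.

So $f$ is $0$ or $1$, and $J(\cM)$ is a subfactor of $\cN$. The map $E=J\circ L$ is a faithful normal projection of norm one onto it, that is, a conditional expectation. Two published results complete the proof. First, for factors of type II or III, the best constant in $E(y)\geq\lambda y$ is the reciprocal of the index of $E$ \cite{PP,Longo,KosakiNotes}. By (a), that index is $d^2$. Second, the index lies in $\{4\cos^2(\pi/n):n\geq3\}\cup[4,\infty]$ \cite{Jones,Kosaki}. $\blacksquare$

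\medskip
When a conditional expectation is given in advance, versions of (a) and (b) are known. Gao, Junge and LaRacuente \cite{GJL} related the Pimsner--Popa constant of finite algebras to R\'enyi divergences, including the fidelity. The norm form of the inequality and the gap below index two appear in Refs.~\cite{PP,FK}. The theorem makes these constraints apply to every map that obeys Eq.~\eqref{preserve}.

Local algebras in field theory are typically factors of type III, and for them we also obtain fusion rules. Call $\Phi$ {\it irreducible} if the only elements of $\cN$ that commute with $J(\cM)$ are scalars. Call $\Phi$ and $u\cdot\Phi$ equivalent when $u\in\cN$ is unitary.

\head{Corollary 3:}
Let $\cM=\cN$ be a type III factor with separable predual. For irreducible $\Phi$, the embedding $J$ is multiplicative or antimultiplicative. Choose one representative $\Phi_a$ from each class of irreducible multiplicative maps with $d<\infty$. These label the simple objects of a unitary (rigid $C^*$) tensor category, with quantum dimensions $d_a=d(\Phi_a)$. If $N_{ab}^c$ are its fusion multiplicities, then
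\begin{equation}
\label{fusion}
\Phi_a\big(\Phi_b(\varphi)\big)=\sum_c\sum_{i=1}^{N_{ab}^c}\frac{d_c}{d_ad_b}\;v_{c,i}\cdot\Phi_c(\varphi).
\end{equation}
The sum is finite, and the $v_{c,i}\in\cM$ are isometries, independent of $\varphi$, with $\sum v_{c,i}v_{c,i}^\dagger=1$.

\head{Proof:}
The projections $e$ and $f$ commute with $J(\cM)$, so $e=1$ and $f\in\{0,1\}$. As in Corollary 2(c), $J\circ L$ is a conditional expectation of index $d^2$. An irreducible subfactor has at most one normal conditional expectation. By both parts of the theorem, $\Phi\mapsto J$ is therefore a bijection from the irreducible multiplicative maps with $d<\infty$ onto the irreducible endomorphisms of $\cM$ with finite index.

We now quote the theory of such endomorphisms \cite{Longo,LR}. They are the simple objects of a rigid $C^*$-tensor category, whose product is composition and whose dimension is the square root of the minimal index. In particular, $J_aJ_b(x)=\sum v_{c,i}J_c(x)v_{c,i}^\dagger$ with isometries as stated. Standard left inverses are multiplicative under composition, and they add with weights proportional to dimension under direct sums. Thus
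\begin{equation}
L_bL_a(y)=\sum_{c,i}\frac{d_c}{d_ad_b}\,L_c(v_{c,i}^\dagger y\,v_{c,i}).
\end{equation}
Applying $\varphi$ gives Eq.~\eqref{fusion}. $\blacksquare$

\medskip
Our last corollary brings in the dynamics.

\head{Corollary 4:}
Let $\alpha_t$ and $\tilde\alpha_t$ be the time evolutions of $\cM$ and $\cN$. If $\Phi(\varphi\circ\alpha_t)=\Phi(\varphi)\circ\tilde\alpha_t$ for all $\varphi$ and $t$, then $L\circ\tilde\alpha_t=\alpha_t\circ L$ and $J\circ\alpha_t=\tilde\alpha_t\circ J$.

\head{Proof:}
The first relation follows from Eq.~\eqref{main}. The set of outputs is invariant under $\tilde\alpha_t$, so $\tilde\alpha_t(e)=e$. Hence $\tilde\alpha_{-t}\circ J\circ\alpha_t$ is a Jordan embedding that sends $1$ to $e$ and is a right inverse of $L$. By uniqueness it equals $J$. $\blacksquare$

\section{The Theorem in Action}

We now revisit the chain of Sec.~\ref{sec:example}. Take $\cM=\cN=\cA^{**}$, the enveloping von Neumann algebra. It is regular, and its normal states are all the states of the chain. The maps of Eqs.~\eqref{KW} and \eqref{KWL} extend to normal maps with $L\circ J=\id$. So $\Phi$ preserves transition probabilities, as we claimed.

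For $y\geq0$ we have $J(L(y))=\frac12[y+\eta(y)]\geq\frac12y$. Corollary 2(a) gives $\kappa\geq1/2$, and Corollary 2(b) gives $\kappa\leq1/2$. Therefore
\begin{equation}
d(\Phi)=\sqrt2 .
\end{equation}
The quantum dimension of the duality thus has a direct probabilistic meaning. No output has transition probability above $1/2$ to the ferromagnet $\omega_{\uparrow\uparrow\cdots}$, and no target state is harder to imitate.

We can also compute the square of $\Phi$. Equation~\eqref{KW} gives $J^2(\sigma^x_j)=\sigma^x_{j+1}$ and $J^2(\sigma^z_j)=\sigma^z_1\sigma^z_{j+1}$. The map $L^2$ inverts $J^2$ on the Pauli strings in its range and annihilates all other strings. With $T$ the shift by one site,
\begin{equation}
L^2\big(T(y)\big)=\tfrac12[y+\eta(y)],\qquad L^2\big(\sigma^z_1T(y)\big)=\tfrac12[y-\eta(y)],\qquad L^2\big(\sigma^{x}_1T(y)\big)=L^2\big(\sigma^{y}_1T(y)\big)=0 .
\end{equation}
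In terms of states,
\begin{equation}
\label{KWfusion}
\Phi\big(\Phi(\varphi)\big)=\tfrac12\,\omega_\uparrow\otimes\varphi+\tfrac12\,\omega_\downarrow\otimes(\varphi\circ\eta),
\end{equation}
where the first factor refers to site 1 and the second to the remaining sites. This is the lattice fusion rule $D^2=(1+\eta)T$ \cite{SSS}, with weights of the form found in Eq.~\eqref{fusion}. The first spin records which fusion channel occurred, and this record is why the mixture loses no information.

The other discrete values in Eq.~\eqref{quant} occur as well. For $n\geq4$, Jones \cite{Jones} constructed a type II$_1$ factor generated by Temperley--Lieb projections $e_1,e_2,\dots$, in which $e_2,e_3,\dots$ generate a subfactor of index $4\cos^2(\pi/n)$. Let $J(e_j)=e_{j+1}$, and let $L$ be the trace-preserving expectation followed by $J^{-1}$. The resulting map preserves transition probabilities and has $d=2\cos(\pi/n)$. The case $n=5$ gives the golden ratio.

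\section{Conclusions}

Previous treatments of non-invertible symmetry began with an operator, a category or a channel. We began with an arbitrary map of states and required only that it preserve transition probabilities. For regular algebras, the outcome is the correspondence
$$\boxed{\ \text{Probability-preserving maps}\ \longleftrightarrow\ \text{Positive left inverses of Jordan embeddings}\ }$$
Wigner's invertible symmetries are those for which the embedding is onto. The enlarged Hilbert space of Ref.~\cite{Ortiz} is one way to make room for a proper embedding. An infinite system provides another, since its observables can be embedded properly in themselves.

Probability conservation also limits how far a symmetry can be from invertible. If every target state can be imitated with transition probability above some fixed number greater than $1/2$, then the symmetry is invertible. On factors of type II or III, the worst-case probability takes only discrete values between $1/4$ and $1/2$.

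The theorem does not imply locality, which remains an additional requirement on lattice symmetries \cite{SS}. Corollary 3 concerns a single local algebra. It neither constructs the twisted sectors of Ref.~\cite{BGS} nor guarantees that fusion closes on finitely many classes. It would be useful to know which locality conditions on $\Phi$ ensure these further properties.

\appendix

\section*{APPENDICES}

Appendix~\ref{app:F} justifies the properties of the transition probability used above. Appendix~\ref{app:G} completes Step 4 of the proof. Appendix~\ref{app:exceptions} treats the summands that regularity excludes.

\section{Properties of the transition probability}
\label{app:F}

The infimum formula in (F3) is Alberti's theorem \cite{Alberti}, and (F4) goes back to Bures \cite{Bures}. The remaining statements are also known (see Ref.~\cite{AU}), and we derive them here from Eq.~\eqref{F}. Write $\varphi=\omega_\xi$ and $\psi=\omega_\zeta$.

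The support of $\omega_\xi$ is the projection onto $\overline{\cM'\xi}$, which proves the first part of (F1). If $s(\psi)\leq q$, then $q\zeta=\zeta$ and $\langle\xi|c\zeta\rangle=\langle q\xi|c\zeta\rangle$. The Cauchy--Schwarz inequality proves the second part.

For (F2), note that $|\langle\xi|ca\xi\rangle|=|\langle a^{1/2}\xi|c\,a^{1/2}\xi\rangle|\leq\varphi(a)$, with equality at $c=1$.

For the equality case of (F3), choose a contraction $c\in\cM'$ with $\langle\xi|c\zeta\rangle=F(\varphi,\psi)$. Expanding the norms verifies that
\begin{equation}
\varphi(b)+\psi(b^{-1})-2F(\varphi,\psi)=\big\|b^{1/2}\xi-b^{-1/2}c\zeta\big\|^2+\big\|b^{-1/2}(1-c^\dagger c)^{1/2}\zeta\big\|^2 .
\end{equation}
If the left side vanishes, then $c\zeta=b\xi$ and $c^\dagger c\zeta=\zeta$. Hence $\psi=\omega_{c\zeta}=\omega_{b\xi}=b\cdot\varphi$.

\section{From positive filters to all operators}
\label{app:G}

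We prove that $G=\cM$ for regular $\cM$. Recall that $G$ contains the positive operators and is closed under products and strong limits.

\step{Rotations.}
For Hermitian $a,b\in\cM$, the Lie product formula gives
\begin{equation}
\label{Lie}
e^{[a,b]}=\lim_{m\to\infty}\left(e^{a/m}e^{b/m}e^{-a/m}e^{-b/m}\right)^{m^2}\in G .
\end{equation}
Let $p=v^\dagger v$ and $q=vv^\dagger$ be orthogonal equivalent projections. Then $[v+v^\dagger,\,i(v-v^\dagger)]=2i(p-q)$, so $e^{it(p-q)}\in G$ for all real $t$. Now let $p_1,\dots,p_n$ be orthogonal and equivalent, with sum $r$. Multiplying the elements $e^{it(p_1-p_k)}$, and then taking $t=-2\pi/n$, we get
\begin{equation}
\label{roots}
e^{it(np_1-r)}\in G,\qquad e^{2\pi ir/n}\in G .
\end{equation}

\step{Rays of a qubit.}
Let $\cM=B(\cH)$ with $\dim\cH=2$. By the above, $G$ contains $SU(2)$ and the nonnegative scalars. Given $x$ and $\xi$, there is therefore a $g\in G$ with $g\xi=x\xi$. Equation~\eqref{iso} gives $\theta(g)\Xi=\theta(x)\Xi$, so $\Phi\omega_{x\xi}=\omega_{\theta(x)\Xi}$. Thus $G=\cM$ in this case. Every other regular algebra has no summand of type I$_1$ or I$_2$.

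\step{Phases.}
Call a projection $p$ {\it good} if $e^{itp}\in G$ for all real $t$. The following three kinds of projection are good, whether or not $\cM$ is regular.

(i) Let $p$ lie in a summand of type II or III. For every $n$, it is a sum of $n$ orthogonal equivalent projections. By Eq.~\eqref{roots}, $e^{itp}\in G$ whenever $t/2\pi$ is rational, and hence for all $t$.

(ii) Let $p$ be an abelian projection in a homogeneous summand of type I$_n$ with $n$ infinite. There is an infinite orthogonal sequence $p=p_1,p_2,\dots$ of equivalent projections. Since $p_k\to0$ strongly, $e^{it(p-p_k)}\to e^{itp}$ strongly.

(iii) Let $p$ be an abelian projection in a summand of type I$_n$ with $3\leq n<\infty$. Its central support $z$ is a sum of $n$ orthogonal equivalent projections, one of which is $p$. So $e^{2\pi iz/n}\in G$ by Eq.~\eqref{roots}. By Eq.~\eqref{theta},
\begin{equation}
\theta(e^{itz})=e^{itZ},\qquad Z=(2f-1)J(z),
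\end{equation}
and the spectrum of $Z$ lies in $\{0,1,-1\}$. A central unitary fixes every input state, so Eq.~\eqref{cov} shows that $e^{2\pi iZ/n}$ fixes every output. For $n\geq3$ the numbers $1$, $e^{2\pi i/n}$ and $e^{-2\pi i/n}$ are distinct. Each output therefore vanishes on $q\cN q'$ whenever $q$ and $q'$ are different eigenprojections of $Z$. It is then fixed by $e^{itZ}$ for all $t$, which means that $z$ is good. Finally, $e^{itnp}=e^{it(np-z)}e^{itz}\in G$, so $p$ is good.

Orthogonal sums of good projections are good, by strong closure. Every nonzero projection orthogonal to the type I$_1$ and I$_2$ summands dominates a nonzero projection of kind (i), (ii) or (iii). By a maximality argument, {\it every projection orthogonal to those two summands is good}.

\step{All operators.}
Assume that the two summands are absent. Every unitary is a norm limit of finite products of elements $e^{itp}$, so $G$ contains all unitaries. It remains to treat an arbitrary $x$, and we may take $\|x\|\leq1$.

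Let $z$ be the central projection for which $z\cM$ is properly infinite and $(1-z)\cM$ is finite. In the finite part, $(1-z)x=u|x|$ with $u$ a unitary of $(1-z)\cM$. In the properly infinite part, choose projections $p_m$ increasing to $z$, with $p_m$ equivalent to $z-p_m$. Then $z\cM$ is the algebra of $2\times2$ matrices over $p_m\cM p_m$, and the contraction $c=p_mxp_m$ is the upper left corner of the unitary
\begin{equation}
u_m=\begin{pmatrix}c&(1-cc^\dagger)^{1/2}\\(1-c^\dagger c)^{1/2}&-c^\dagger\end{pmatrix}.
\end{equation}
Hence
\begin{equation}
p_mxp_m+(1-z)x=(p_m+1-z)\,(u_m+u)\,\big(p_m+(1-z)|x|\big)\in G .
\end{equation}
The left side converges strongly to $x$, so $x\in G$. $\blacksquare$

\section{Sectors of dimension one and two}
\label{app:exceptions}

Here $\cM$ is any von Neumann algebra with separable predual, and $\Phi$ is defined on all of $S(\cM)$. We extend $\Phi$ homogeneously, as before.

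\step{Splitting.}
Let $z$ be the unit of the sum of the type I$_1$ and I$_2$ summands, and suppose that $\Phi$ preserves transition probabilities. By Appendix~\ref{app:G}, $1-z$ is good, so $2z-1\in G$. This central unitary fixes all inputs, so $2J(z)-1$ fixes all outputs. Since $z$ and $1-z$ also belong to $G$,
\begin{equation}
\label{split}
\Phi\varphi=J(z)\cdot\Phi\varphi+J(1-z)\cdot\Phi\varphi=\Phi(z\cdot\varphi)+\Phi\big((1-z)\cdot\varphi\big).
\end{equation}
Thus $\Phi$ is the sum of two probability-preserving maps whose outputs lie under orthogonal projections. Conversely, any such sum preserves $F$, because $F$ is additive over orthogonal blocks. The theorem describes the part on $(1-z)\cM$. It remains to treat
\begin{equation}
\label{small}
\cM=L^\infty(X_1)\oplus L^\infty\big(X_2,M_2(\mathbb C)\big).
\end{equation}
Fix a faithful normal finite trace $\tr$ on this algebra. For positive invertible $h\in\cM$, write $\varphi_h(x)=\tr(hx)$. These functionals are norm dense among the normal positive ones.

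\head{Proposition:}
For the algebra of Eq.~\eqref{small}, the probability-preserving maps are exactly the continuous extensions of
\begin{equation}
\label{exotic}
\Phi(\varphi_h)=J(h^{1/2})\cdot\mu .
\end{equation}
Here $J$ is a Jordan embedding, and $\mu$ is a normal positive functional on $\cN$ such that
\begin{equation}
\label{mu}
s(\mu)\leq J(1),\qquad \mu\circ J=\tr,\qquad e^{[J(a),J(b)]}\cdot\mu=\mu\quad\text{for all Hermitian }a,b\in\cM .
\end{equation}

\head{Proof:}
Given $\Phi$, take $J$ from Steps 1--3 and put $\mu=\Phi(\tr)$. Equation~\eqref{exotic} is Eq.~\eqref{filter}, and continuity follows from (F4). The first two conditions in Eq.~\eqref{mu} come from Step 1. The unitary $e^{[a,b]}$ fixes $\tr$ and lies in $G$ by Eq.~\eqref{Lie}, which gives the third.

Conversely, let $J$ and $\mu$ be given. We may assume $J(1)=1$, and we define $\theta$ by Eq.~\eqref{theta}. For positive invertible $h$ and $k$, set
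\begin{equation}
a=h^{-1/2}(h^{1/2}kh^{1/2})^{1/2}h^{-1/2},\qquad u=k^{-1/2}ah^{1/2}.
\end{equation}
Then $aha=k$, so $\varphi_k=a\cdot\varphi_h$ and $u$ is unitary. The pointwise determinant of $u$ is positive. Hence $u=1$ on $X_1$, and $u=e^{i\mathbf w\cdot\boldsymbol\sigma}$ on $X_2$ for a bounded measurable real vector $\mathbf w$.

Choose a measurable unit vector $\mathbf n\perp\mathbf w$ and put $\mathbf m=\frac12\mathbf w\times\mathbf n$. Then $i\mathbf w\cdot\boldsymbol\sigma=[\mathbf n\cdot\boldsymbol\sigma,\mathbf m\cdot\boldsymbol\sigma]$, so $\theta(u)\cdot\mu=\mu$ by Eq.~\eqref{mu}. Consequently
\begin{equation}
J(a)\cdot\Phi\varphi_h=\theta(ah^{1/2})\cdot\mu=\theta(k^{1/2}u)\cdot\mu=\Phi\varphi_k .
\end{equation}
Two applications of (F2) now give
\begin{equation}
F(\Phi\varphi_h,\Phi\varphi_k)=\Phi\varphi_h\big(J(a)\big)=\mu\big(J(h^{1/2}ah^{1/2})\big)=\tr(ha)=F(\varphi_h,\varphi_k).
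\end{equation}
Also $\Phi\varphi_h(1)=\tr(h)$. By (F4), $\Phi$ extends continuously to all normal states and preserves $F$ there. $\blacksquare$

\step{Nonlinear solutions.}
On $L^\infty(X_1)$, send a probability density $h$ to the ray of $\sqrt h\in L^2(X_1)$. This preserves $F=\int\sqrt{hk}$. All outputs are pure, so the map does not respect mixtures unless $L^\infty(X_1)$ has dimension at most one.

For a qubit with Bloch vector $\mathbf r$, define a state of two qubits by
\begin{equation}
\label{qubit}
\frac{1+\mathbf r\cdot\boldsymbol\sigma}{2}\ \longmapsto\ \frac14\left(1+\mathbf r\cdot\boldsymbol\sigma\otimes\sigma^z+\sqrt{1-|\mathbf r|^2}\;1\otimes\sigma^x\right).
\end{equation}
The four matrices $\Gamma=(\boldsymbol\sigma\otimes\sigma^z,\,1\otimes\sigma^x)$ anticommute and square to one. The output is therefore $\Pi_n/2$, where $n=(\mathbf r,\sqrt{1-|\mathbf r|^2})$ is a unit vector and $\Pi_n=(1+n\cdot\Gamma)/2$ is a projection of rank two. From $\Pi_n\Pi_{n'}\Pi_n=\frac12(1+n\cdot n')\Pi_n$, two outputs have transition probability
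\begin{equation}
P=\tfrac12\left(1+\mathbf r\cdot\mathbf r'+\sqrt{1-|\mathbf r|^2}\sqrt{1-|\mathbf r'|^2}\right).
\end{equation}
This is H\"ubner's formula for the transition probability of the two inputs \cite{Hubner}. So Eq.~\eqref{qubit} preserves $P$, although the square root makes it nonlinear. The square root vanishes on pure states, in agreement with Corollary 1. Applied pointwise, the construction works on any summand of type I$_2$.

Together with Eq.~\eqref{split}, these examples fix the exact range of automatic linearity. For $\cM$ with separable predual, all probability-preserving maps on $S(\cM)$ respect mixtures if and only if $\cM$ has no summand of type I$_2$ and its abelian summand has dimension at most one.

\end{document}
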